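\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\hh}{\mathbf h}
\newcommand{\bd}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Real hyperbolic hyperplane complements]
{A short proof of Belegradek's theorem on real hyperbolic hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek proved that deleting a compact totally geodesic submanifold of
codimension two from a finite volume real hyperbolic manifold produces a
relatively hyperbolic fundamental group with sphere boundary, and he
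established twelve further properties of this group. We give a shorter proof
of all fourteen statements. It rests on a negatively curved metric given by a
single formula, and on the fact that the group is an extension of a hyperbolic
lattice by a free group.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complete real hyperbolic manifold of finite volume and
dimension $n\ge 2$. Let $S\subset M$ be a nonempty compact embedded totally
geodesic submanifold of codimension two. We allow $S$ to be disconnected, and
assume nothing about orientability. Deleting a thin open tube about $S$ and
open neighborhoods of the cusps leaves a compact manifold $N$ whose interior is
diffeomorphic to $M\setminus S$. Put $G=\pi_1(N)$ and $\Gamma=\pi_1(M)$.
Our aim is to reprove the main theorem of~\cite{Bel}.

\begin{thm}[{Belegradek \cite[Theorem 1.1]{Bel}}]\label{thm: main}
The following hold.
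\begin{enumerate}
\item $G$ is non-elementary and \textup(strongly\textup) hyperbolic relative to
the fundamental groups of the components of $\bd N$.
\item Its relatively hyperbolic boundary is homeomorphic to $S^{n-1}$.
\item For $n>2$, the group $G$ has no nontrivial splitting, as an amalgam or an
HNN extension, over $\Z$ or over a subgroup of a peripheral subgroup.
\item For $n>2$, every injective endomorphism of $G$ is onto.
\item Every finite subset of $G$ injects into some non-elementary hyperbolic
quotient of $G$.
\item Every subgroup of $G$ contains $\Z*\Z$ or is virtually abelian.
\item $G$ is biautomatic.
\item Every subgroup of $G$ with property \textup{(T)} is trivial.
\item $G$ is not the fundamental group of a compact K\"ahler manifold.
\item The asymptotic dimension of $G$ is finite.
\item $G$ has the property of rapid decay.
\item The Baum--Connes conjecture holds for $G$.
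\item For $n>3$, no complete Riemannian manifold of pinched negative curvature
has fundamental group $G$.
\item For $n>3$, if $\Lambda\cong G$ is a lattice in a real Lie group $L$, then
the identity component $L_0$ is compact, $\Lambda\cap L_0$ is trivial, and
$\Lambda$ maps isomorphically onto a finite index subgroup of $L/L_0$.
\end{enumerate}
\end{thm}

The hypothesis $n>3$ in (14) is necessary; in~\cite{Bel} it appears in the
remark that closes Section~5. The Mostow-type theorem and the classification of
relatively hyperbolic lattices are separate results of~\cite{Bel}, which we
neither use nor reprove.

We know of three earlier proofs of (1). The main one in~\cite{Bel} builds on
warped products of Heintze, Schroeder and Fujiwara, and interpolates two
warping functions to obtain a complete negatively curved metric on
$M\setminus S$. A second proof in~\cite{Bel} uses asymptotic cones.
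Belegradek and Hruska~\cite{BH} treat much more general complements by
extracting a fine hyperbolic graph from a non-proper $CAT(-1)$ space.
Only the first proof gives (2), and we keep its strategy. We write the metric
in the one-function form that Fine and Premoselli~\cite{FP} use for Einstein
metrics on branched covers. In this form the required function is a smoothing
of $\max(\delta u^2,u^2-1)$, and its convexity gives the bound
$\sec\le-\delta$.

Most of the machinery in~\cite{Bel} and~\cite{BH} enters after (1) and (2),
and this is where we save the most.
\begin{itemize}
\item Part (3) was deduced from the splitting theorem of~\cite{Bel07}. Here it
follows from one exact sequence, with no need to examine how the peripheral
subgroups act on the Bass--Serre tree.
\item Part (4) relied either on the Rips theory of Dru\c tu--Sapir or on the
work of Mineyev--Yaman on bounded cohomology. Here we straighten a triangulation
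and compare volumes.
\item Part (9) required a case analysis by dimension and Thurston's
hyperbolization theorem, in addition to the Carlson--Toledo theorem. We keep
only the last of these, and observe that meridians die in the resulting Fuchsian
quotient.
\item Parts (10) and (12) were derived from (1), the former through Osin's
theorem on asymptotic dimension, and the latter through rapid decay, a second
metric, and Lafforgue's theorem. We read both off the extension
$1\to F\to G\to\Gamma\to1$, in which $F$ is free. This gives more:
$\asdim G\le n+1$, and the Baum--Connes conjecture with coefficients.
\item Part (14) went through the classification of relatively hyperbolic
lattices, where normal subgroups are produced by Dehn filling. We use the normal
subgroup $F$ instead.
\end{itemize}
Parts (5)--(8), (11) and (13) already had short derivations in~\cite{Bel}, which
we follow with small economies. In particular, (5), (7) and (11) still use the
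general theorems that pass these properties from peripheral subgroups to a
relatively hyperbolic group. No result of~\cite{Bel, Bel07, BH} is assumed.

\smallskip
{\bf Structure of the paper.}
Section~\ref{sec: cyl} describes the tube about $S$ and the peripheral groups.
The metric is built in Section~\ref{sec: curv}, and (1)--(2) are deduced in
Section~\ref{sec: rh}. Section~\ref{sec: proof} proves (3)--(14).
Appendix~\ref{app: groups} recalls standard facts on discrete isometry groups,
and Appendix~\ref{app: morse} shows that $F$ is free.

\section{Cylindrical coordinates about $S$}\label{sec: cyl}

Realize $\HH^n$ as the hyperboloid in $\R^{n-2,1}\oplus\mathbb C$. The points
off $\HH^{n-2}$ are $(x\cosh r,\,e^{i\theta}\sinh r)$ with $x\in\HH^{n-2}$ and
$r>0$. The metric there is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,\hh$, where
$\hh$ is the metric of $\HH^{n-2}$. In the coordinate $u=\cosh r$ it becomes
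\begin{equation}\label{eq: gV}
g_V=\frac{du^2}{V(u)}+V(u)\,d\theta^2+u^2\,\hh
\end{equation}
with $V(u)=u^2-1$. The stabilizer of $\HH^{n-2}$ is
$\Iso(\HH^{n-2})\times O(2)$, so the tensors $d\theta^2$ and $\hh$ descend to
the unit normal bundle $B$ of $S$.

Fix $\e>0$ such that the closed $\e$-tube about $S$ is embedded, and fix
disjoint closed cusp neighborhoods in $M$ that miss this tube. The open tube
with $S$ deleted is $(1,\cosh\e)\times B$ with the metric~\eqref{eq: gV}.

A component of $\bd N$ is either a flat cusp cross-section, whose fundamental
group is virtually $\Z^{n-1}$, or a copy of a component of $B$.

\begin{lem}\label{lem: periph}
Let $P$ be the fundamental group of the component of $B$ over a component $S_0$
of $S$, and let $\mu\in P$ be the class of the fiber. Then $\langle\mu\rangle$
is infinite and normal in $P$, with quotient $\pi_1(S_0)$. Moreover $P$ has a
finite index subgroup $\langle\mu\rangle\times\Delta$, where $\Delta$ maps
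isomorphically onto a finite index subgroup of $\pi_1(S_0)$.
\end{lem}

\begin{proof}
The group $P$ acts by product isometries on the universal cover
$\R\times\HH^{n-2}$, and $\mu$ acts by $\theta\mapsto\theta+2\pi$. This gives
the first claim. A subgroup $P^+$ of index at most two acts on $\R$ by
translations, and so centralizes $\mu$. These translations form a finitely
generated free abelian group, so there is a homomorphism
$\chi\colon P^+\to\Z$ with $\chi(\mu)\ne0$. Take $\Delta=\ker\chi$.
\end{proof}

Thus the fundamental group of each component of $\bd N$ has a nontrivial abelian
normal subgroup, and contains $\Z^2$ if $n>2$. For $n>3$ the groups in
Lemma~\ref{lem: periph} contain $\Z\times(\Z*\Z)$.

We call the conjugates in $G$ of the elements $\mu$ \emph{meridians}. By van
Kampen's theorem the inclusion $N\to M$ induces an exact sequence
\begin{equation}\label{eq: ext}
1\longrightarrow F\longrightarrow G\stackrel{\pi}{\longrightarrow}\Gamma
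\longrightarrow1
\end{equation}
in which $F$ is generated by the meridians. Since $S$ is totally geodesic, each
group $\Delta$ injects into $\Gamma$.

\section{Curvature of the cusp metric}\label{sec: curv}

By a \emph{cusp} we now mean $[0,\infty)\times\Sigma$ with a metric
$dt^2+e^{-2at}g_\Sigma$, where $a>0$ and $(\Sigma,g_\Sigma)$ is a closed
connected Riemannian manifold. The cusps of $M$ are of this form. We create the
missing ones by letting $u$ decrease past $1$ to $0$.

\begin{prop}\label{prop: metric}
For some $\delta>0$ there is a complete Riemannian manifold $W$ with
$\sec\le-\delta$ that is the union of a copy of $N$ and disjoint cusps, one
attached to each component of $\bd N$.
\end{prop}

\begin{proof}
First let $V$ be any positive function of $u>0$. Put $v=\sqrt V$ and
$ds=du/v$, so that $g_V=ds^2+v^2d\theta^2+u^2\hh$. Writing dots for $d/ds$ and
primes for $d/du$, we have
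\[
\dot u=v,\qquad \ddot u=\dot v=V'/2,\qquad \ddot v=vV''/2 .
\]
The level sets of $s$ are locally Riemannian products, and have parallel shape
operator with eigenvalues $\dot v/v$ and $\dot u/u$. By the Riccati, Gauss and
Codazzi equations, the curvature operator is diagonal in an orthonormal frame
adapted to the three factors, and its eigenvalues are among
\begin{equation}\label{eq: curv}
-\frac{\ddot v}{v}=-\frac{V''}{2},\qquad
-\frac{\ddot u}{u}=-\frac{\dot u\dot v}{uv}=-\frac{V'}{2u},\qquad
-\frac{1+\dot u^2}{u^2}=-\frac{1+V}{u^2}.
\end{equation}
Hence $\sec\le-\delta$ whenever $V-\delta u^2$ is nonnegative, nondecreasing
and convex.

Choose $\delta\in(0,1)$ with $\frac{1+\delta}{1-\delta}<\cosh^2\e$. Let $\psi$
be a smooth convex function with $\psi(x)=\max(x,0)$ for $|x|\ge\delta$, and set
\[
V(u)=\delta u^2+\psi\big((1-\delta)u^2-1\big).
\]
The second summand is nonnegative, nondecreasing and convex for $u>0$, so $g_V$
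has $\sec\le-\delta$ on $(0,\cosh\e)\times B$.

For $u^2\ge\frac{1+\delta}{1-\delta}$ we have $V=u^2-1$. So in $M\setminus S$ we
may replace the punctured tube by $\big((0,\cosh\e)\times B,\,g_V\big)$; call
the result $W$. For $u\le1$ we have $V=\delta u^2$, and the substitution
$u=e^{-\sqrt\delta\,t}$ gives
\[
g_V=dt^2+e^{-2\sqrt\delta\,t}\,(\delta\,d\theta^2+\hh),\qquad t\ge0 .
\]
Thus $\{u\le1\}$ is a union of cusps. Removing the interiors of these and of the
cusps of $M$ leaves a copy of the compact manifold $N$. In particular $W$ is
complete.
\end{proof}

\section{Establishing relative hyperbolicity}\label{sec: rh}

Let $X$ be the universal cover of $W$ and let $\tilde N\subset X$ be the
preimage of $N$. Then $X$ is a Hadamard manifold, so $\bd X$ is an
$(n-1)$-sphere, $G$ is torsion-free, and the deformation retract $\tilde N$ of
$X$ is contractible. The argument below is that of~\cite[Section 4]{Bel},
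specialized to our cusps; see Appendix~\ref{app: groups} for terminology.

\begin{lem}\label{lem: horoball}
Each component $D$ of the preimage in $X$ of a cusp is a horoball.
\end{lem}

\begin{proof}
Write $D=[0,\infty)\times\hat\Sigma$, where $\hat\Sigma$ is a connected cover of
the cross-section. The curves $t\mapsto(t,y)$ are geodesic rays, and
$d((t,x),(t,y))\to0$ as $t\to\infty$. So they all have the same Busemann
function $b$, and $b(t,y)=-t$. The set $D\cap\{b<0\}=(0,\infty)\times\hat\Sigma$
is open and closed in the connected set $\{b<0\}$, hence equals it. Taking
closures gives $D=\{b\le0\}$.
\end{proof}

\begin{proof}[Proof of \textup{(1)--(2)} in Theorem~\ref{thm: main}]
Let $\xi$ be the center of one of these horoballs $D$. Since
$\bd D\cong\R^{n-1}$ is simply connected, the fundamental group of the
corresponding component of $\bd N$ embeds in $G$ as the stabilizer $P$ of $D$.
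Concentric horoballs intersect, so $P$ is also the stabilizer of $\xi$. It acts
cocompactly on the horosphere $\bd D$, so it is infinite and parabolic. The
geodesics issuing from $\xi$ identify $\bd D$ equivariantly with
$\bd X\setminus\{\xi\}$. Hence $\xi$ is a bounded parabolic point.

Suppose $\eta\in\bd X$ is not such a center. A ray to $\eta$ cannot eventually
stay in one of the disjoint horoballs, so it meets $\tilde N$ at arbitrarily
large times. As $\tilde N/G$ is compact, $\eta$ is conical.

Therefore the limit set of $G$ is all of $\bd X$, and $G$ is non-elementary and
hyperbolic relative to the groups $P$, with boundary $\bd X\cong S^{n-1}$.
\end{proof}

A parabolic element fixes a single point of $\bd X$, and that point is not
conical. So every parabolic subgroup lies in a peripheral one, and
\begin{equation}\label{eq: malnormal}
\text{stabilizers of distinct components of $\bd\tilde N$ intersect trivially.}
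\end{equation}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

It remains to prove (3)--(14). Homology is taken with coefficients in $\Z_2$.
For a subgroup $K\le G$ let $N_K=\tilde N/K$. This is a connected aspherical
$n$-manifold, so $H_n(N_K,\bd N_K)$ is $\Z_2$ if $K$ has finite index and is
zero otherwise.

\medskip
(3) We use a relative form of the classical Mayer--Vietoris argument for closed
aspherical manifolds; compare~\cite{Bel07}. Suppose $G$ splits nontrivially over
$C$. The one or two vertex groups $A_j$ have infinite index, and the augmented
chain complex of the Bass--Serre tree is an exact sequence
\[
0\to\Z_2[G/C]\to\textstyle\bigoplus_j\Z_2[G/A_j]\to\Z_2\to0 .
\]
Tensoring over $G$ with the free chain complex of $(\tilde N,\bd\tilde N)$ gives
an exact sequence
\[
0=\textstyle\bigoplus_jH_n(N_{A_j},\bd N_{A_j})\to H_n(N,\bd N)\to
H_{n-1}(N_C,\bd N_C).
\]
So the last group is nonzero. Since $n>2$, it is enough to show that
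$H_k(N_C,\bd N_C)=0$ for all $k\ge2$ when $C$ is as in (3).

If $C$ lies in a peripheral subgroup, then one component of $\bd N_C$ includes
into $N_C$ as a homotopy equivalence, and the others are contractible
by~\eqref{eq: malnormal}. Otherwise $C$ is generated by a loxodromic element,
$N_C$ is homotopy equivalent to a circle, and all components of $\bd N_C$ are
contractible. In both cases the exact sequence of the pair gives the vanishing.

\medskip
(4) We follow the degree argument behind~\cite[Theorem 1.5]{Bel07}, but take the
volume bound directly from $W$. Let $\phi\colon G\to G$ be injective with image
$K$. We shall bound $[G:K]$ independently of $\phi$. Since
$[G:\phi^k(G)]=[G:K]^k$, this forces $K=G$.

Let $\Sigma_1,\dots,\Sigma_m$ be the components of $\bd N$, and choose
corresponding peripheral subgroups $P_1,\dots,P_m$. The group $\phi(P_i)$ has a
nontrivial abelian normal subgroup and is not cyclic. By (A1)--(A3) it is
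parabolic, so it preserves a component $Y_i$ of $\bd\tilde N$. The manifold
$Y_i/\phi(P_i)$ is homotopy equivalent to the closed manifold $\Sigma_i$ of the
same dimension, so it is closed. Thus $\phi(P_i)$ has finite index in the
stabilizer of $Y_i$. If $\phi(g)$ preserves $Y_i$, it follows that
$gP_ig^{-1}\cap P_i\ne1$, and so $g\in P_i$ by~\eqref{eq: malnormal}. Hence
$\Sigma_i'=Y_i/\phi(P_i)$ is a component of $\bd N_K$. These components are
distinct because the $P_i$ are pairwise nonconjugate.

By asphericity, $\phi$ is induced by a map $f\colon(N,\bd N)\to(N_K,\bd N_K)$
that restricts to homotopy equivalences $\Sigma_i\to\Sigma_i'$. Then
$\bd f_*[N,\bd N]=\sum_i[\Sigma_i']\ne0$. So $K$ has finite index and
$f_*[N,\bd N]=[N_K,\bd N_K]$.

Fix a triangulation of $N$ with ordered vertices, and let $T$ be the number of
its $n$-simplices. Straighten $f$ to a map $f'\colon N\to X/K$ by replacing each
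lifted simplex with the iterated geodesic cone on its vertices. Horoballs are
convex, so the geodesic homotopy from $f$ to $f'$ keeps $\bd N$ out of the
interior of $N_K$. Therefore $f'$ has mod $2$ degree one over every interior
point of $N_K$, and its image contains all these points. By Thurston's estimate,
straight $n$-simplices in a Hadamard manifold with $\sec\le-\delta$ have volume
at most a constant $c(n,\delta)$~\cite{IY}. Hence
$[G:K]\vol(N)\le T\,c(n,\delta)$.

\medskip
(5) By Osin~\cite[Corollary 1.6]{Osi}, the conclusion of (5) holds for any
finitely generated non-elementary relatively hyperbolic group whose peripheral
subgroups are fully residually hyperbolic, and in particular when they are
residually finite. By Section~\ref{sec: cyl} our peripheral subgroups are
finitely generated and virtually linear, hence residually finite by Mal'tsev's
theorem.

\medskip
(6) By (A1) and (A2), a subgroup $K$ that does not contain $\Z*\Z$ is cyclic or
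lies in a peripheral subgroup $P$. We may assume $P$ is as in
Lemma~\ref{lem: periph}. The projection of
$K\cap(\langle\mu\rangle\times\Delta)$ to the torsion-free hyperbolic group
$\Delta$ does not contain $\Z*\Z$, so it is cyclic. Hence this finite index
subgroup of $K$ is abelian.

\medskip
(7) A group that is hyperbolic relative to finitely many subgroups with
prefix-closed biautomatic structures is biautomatic~\cite[Theorem 9.1]{Reb}.
Finitely generated virtually abelian groups are
biautomatic~\cite[Corollary 4.2.4]{Eps}, as are extensions with kernel $\Z$ and
hyperbolic quotient~\cite[Theorem 1.3]{NR}. This covers all our peripheral
subgroups. The prefix closure of a biautomatic structure is again one, because a
prefix of a word in a regular language can be completed to a word of the
language by adding boundedly many letters.

\medskip
(8) A group with property (T) acting isometrically on $\HH^n$ fixes a
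point~\cite{HV}. Since $\Gamma$ acts freely, a subgroup of $G$ with
property~(T) lies in $F$. It is free by Lemma~\ref{lem: free}, and it cannot map
onto $\Z$, so it is trivial.

\medskip
(9) If $n=2$, then $G$ is free of some rank $k\ge1$. A subgroup of index two has
odd first Betti number $2k-1$, so $G$ is not K\"ahler.

Let $n>2$ and suppose $G$ is K\"ahler. By the Carlson--Toledo theorem, a
homomorphism from a K\"ahler group onto a lattice in $\Iso(\HH^n)$ factors
through a Fuchsian group (\cite{CT}; see~\cite[Section 1.1]{DP} for the
nonuniform case). So $\pi=\beta\circ\alpha$, where $\alpha$ maps $G$ onto a
discrete subgroup $Q$ of $PSL_2(\R)$.

By Lemma~\ref{lem: periph}, each meridian $\mu$ commutes with an element $g$
such that $\pi(g)$ has infinite order. The abelian subgroup
$\alpha(\langle\mu,g\rangle)$ of $Q$ is cyclic and has infinite image under
$\beta$, so $\beta$ is injective on it. Since $\pi(\mu)=1$, we get
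$\alpha(\mu)=1$. Meridians generate $\ker\pi$, so $Q\cong\Gamma$. But a
torsion-free Fuchsian group has cohomological dimension at most two and does not
contain $\Z^2$, while $\Gamma$ has cohomological dimension $n$ if $M$ is closed,
and contains $\Z^2$ otherwise.

\medskip
(10) Asymptotic dimension is subadditive in extensions of countable
groups~\cite{DrS}. The free group $F$ has $\asdim F\le1$, and
$\asdim\Gamma\le\asdim\HH^n=n$ because $\Gamma$ acts properly on $\HH^n$.
By~\eqref{eq: ext}, $\asdim G\le n+1$.

\medskip
(11) A relatively hyperbolic group has rapid decay if its peripheral subgroups
do~\cite{DS}. By Jolissaint~\cite{Jol}, rapid decay holds for $\Z^k$ and for
cocompact real hyperbolic lattices, and it passes to direct products and to
finite index overgroups. So it holds for the groups in Section~\ref{sec: cyl}.

\medskip
(12) Countable free groups and discrete subgroups of $\Iso(\HH^n)$ have the
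Haagerup property, so they satisfy the Baum--Connes conjecture with
coefficients~\cite{HK}. This conjecture holds for an extension if it holds for
the kernel and the quotient, and the quotient is torsion-free~\cite{Oyo}. Apply
this to~\eqref{eq: ext}.

\medskip
(13) For $n>3$ every finite index subgroup of $G$ contains
$K=\Z\times(\Z*\Z)$. We show that $K$ cannot act freely, properly and
isometrically on a Hadamard manifold of pinched negative curvature. By
(A1)--(A3) such an action would be parabolic. The displacements of the three
generators would then tend to zero along a ray to the fixed point. The Margulis
lemma would make $K$ virtually nilpotent, which it is not.

\medskip
(14) As in~\cite[Section 7]{Bel}, we reduce to the Normal Subgroup Theorem.
Identify $\Lambda$ with $G$, and put $\Lambda_0=\Lambda\cap L_0$. The
$L_0$-orbits in $L/\Lambda$ are open and are permuted transitively by $L$. So
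there are finitely many of them, each of finite volume. In other words,
$\Lambda/\Lambda_0$ has finite index in $L/L_0$, and $\Lambda_0$ is a lattice in
$L_0$. It suffices to prove that $\Lambda_0=1$, for then $L_0$ has finite Haar
measure and is compact. Suppose $\Lambda_0\ne1$.

Let $\mathfrak j$ be the Lie algebra obtained from that of $L$ by dividing out
the radical and then the compact simple factors, and let
$\rho\colon L\to\Aut(\mathfrak j)$ be the adjoint action. Then $J=\rho(L_0)$ is
a connected centerless semisimple group without compact factors, of finite index
in $\Aut(\mathfrak j)$, and $L_0\cap\ker\rho$ is amenable. We use two classical
facts. First, $\rho(\Lambda_0)$ is a lattice in $J$ (Auslander's theorem; see
\cite[Corollary 1.4]{Gen} for the radical and compact factors, and
\cite[Chapter V]{Rag} for the center). Second, by Borel density, a lattice in
$J$ has finite index in its normalizer~\cite[Chapter V]{Rag}.

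The group $\Lambda_0\cap\ker\rho$ is amenable and normal in $G$, so it is
trivial by (A4). Hence the normal subgroups $\Lambda\cap\ker\rho$ and
$\Lambda_0$ commute, and (A4) gives $\Lambda\cap\ker\rho=1$. Since
$\rho(\Lambda)$ normalizes $\rho(\Lambda_0)$, it follows that $\Lambda_0$ has
finite index in $G$.

The lattice $\rho(\Lambda_0)\cong\Lambda_0$ is irreducible by (A4), and $J$ has
real rank at least two by the proof of (13). By Margulis's Normal Subgroup
Theorem~\cite{Mar}, every nontrivial normal subgroup of such a lattice has
finite index. But $F\cap\Lambda_0$ contains a nontrivial power of a meridian,
and has infinite index in $\Lambda_0$ because $\Gamma$ is infinite. This
contradiction completes the proof of Theorem~\ref{thm: main}.\qed

\appendix

\section{On discrete isometry groups}\label{app: groups}

Here $X$ is any Hadamard manifold with $\sec\le-\delta<0$, and $G$ is any
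torsion-free discrete group of its isometries. A nontrivial element of $G$ is
\emph{parabolic} or \emph{loxodromic} according as it fixes one or two points of
$\bd X$. An element fixing $\xi\in\bd X$ preserves the horospheres about $\xi$
exactly when it is not loxodromic. A nontrivial subgroup is \emph{parabolic} if
it fixes a point of $\bd X$ and has no loxodromic elements.

A point $\xi\in\bd X$ is \emph{bounded parabolic} if its stabilizer is parabolic
and acts cocompactly on $\bd X\setminus\{\xi\}$. It is \emph{conical} if a ray
to $\xi$ returns to a fixed compact subset of $X/G$ at arbitrarily large times.
A conical point is never fixed by a parabolic element. Suppose that $G$ and its
maximal parabolic subgroups are finitely generated, and that every point of
$\bd X$ is conical or bounded parabolic. Then, by
definition~\cite[Definition 1]{Bow}, $G$ is hyperbolic relative to its maximal
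parabolic subgroups, with boundary $\bd X$.

A subgroup of $G$ is \emph{elementary} if its limit set has at most two points.
The following facts are standard; see~\cite{Tuk, Bow99}.
\begin{itemize}
\item[(A1)] The elementary subgroups are the trivial group, the parabolic
subgroups, and the cyclic groups generated by loxodromic elements.
\item[(A2)] A non-elementary subgroup contains $\Z*\Z$.
\item[(A3)] The normalizer of a nontrivial elementary subgroup is elementary.
\end{itemize}
By (A3), a nontrivial normal subgroup of a non-elementary group is
non-elementary, while the centralizer of a nontrivial element is elementary.
This gives:
\begin{itemize}
\item[(A4)] If $G$ is non-elementary, then each nontrivial normal subgroup of
$G$ contains $\Z*\Z$ and has trivial centralizer, and no finite index subgroup
of $G$ is a direct product of two nontrivial groups.
\end{itemize}

\section{Morse theory and the kernel $F$}\label{app: morse}

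The lemma below and the idea of its proof come from~\cite[Appendix B]{Bel},
where earlier uses by Toledo and in dimension three are noted. In constant
curvature the Morse function is explicit.

\begin{lem}\label{lem: free}
The kernel $F$ in~\eqref{eq: ext} is a free group.
\end{lem}

\begin{proof}
We have $F=\pi_1(Z)$, where $Z$ is the complement in $\HH^n$ of the open
$\e$-tubes about the lifts of the components of $S$. Fix an interior point $o$
of $Z$. The function $f=\cosh d(o,\cdot)$ is smooth and proper on $Z$, and $df$
vanishes only at the nondegenerate minimum $o$.

In the coordinates of Section~\ref{sec: cyl} about one lift, we may write
$o=(x_0\cosh R,\sinh R)$ with $R>\e$. On the boundary of the tube,
\[
f(x,\theta)=\cosh R\,\cosh\e\,\cosh d(x,x_0)-\sinh R\,\sinh\e\,\cos\theta .
\]
This restriction has two critical points, both nondegenerate. At $(x_0,0)$ the
gradient of $f$ points out of $Z$. At $(x_0,\pi)$ it points into $Z$, and the
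index is one. The tubes are locally finite, so each sublevel set of $f$ contains
finitely many such points.

On a manifold with boundary, passing a boundary critical point leaves the
homotopy type of the sublevel set unchanged if the gradient points outward, and
attaches a cell of dimension equal to the index if it points
inward~\cite{Bra}. So $Z$ is homotopy equivalent to a wedge of circles.
\end{proof}

\begin{thebibliography}{Bow99}
\small

\bibitem[Bel]{Bel} I.~Belegradek, \emph{Rigidity and relative hyperbolicity of
real hyperbolic hyperplane complements}, Pure Appl. Math. Q. \textbf{8} (2012);
arXiv:0711.2324.

\bibitem[Bel07]{Bel07} I.~Belegradek, \emph{Aspherical manifolds with relatively
hyperbolic fundamental groups}, Geom. Dedicata \textbf{129} (2007);
arXiv:math/0509490.

\bibitem[BH]{BH} I.~Belegradek and G.~C. Hruska, \emph{Hyperplane arrangements
in negatively curved manifolds and relative hyperbolicity}, Groups Geom. Dyn.
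\textbf{7} (2013); arXiv:1008.4745.

\bibitem[Bow]{Bow} B.~H. Bowditch, \emph{Relatively hyperbolic groups},
Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem[Bow99]{Bow99} B.~H. Bowditch, \emph{Convergence groups and
configuration spaces}, Geometric group theory down under, de Gruyter, 1999.

\bibitem[Bra]{Bra} D.~Braess, \emph{Morse-Theorie f\"ur berandete
Mannigfaltigkeiten}, Math. Ann. \textbf{208} (1974).

\bibitem[CT]{CT} J.~A. Carlson and D.~Toledo, \emph{Harmonic mappings of
K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69}
(1989).

\bibitem[DP]{DP} T.~Delzant and P.~Py, \emph{K\"ahler groups, real hyperbolic
spaces and the Cremona group}, Compos. Math. \textbf{148} (2012);
arXiv:1012.1585.

\bibitem[DrS]{DrS} A.~Dranishnikov and J.~Smith, \emph{Asymptotic dimension of
discrete groups}, Fund. Math. \textbf{189} (2006).

\bibitem[DS]{DS} C.~Dru\c tu and M.~Sapir, \emph{Relatively hyperbolic groups
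with rapid decay property}, Int. Math. Res. Not. (2005), no.~19.

\bibitem[Eps]{Eps} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy,
M.~S. Paterson and W.~P. Thurston, \emph{Word processing in groups}, Jones and
Bartlett, 1992.

\bibitem[FP]{FP} J.~Fine and B.~Premoselli, \emph{Examples of compact Einstein
four-manifolds with negative curvature}, J. Amer. Math. Soc. \textbf{33} (2020);
arXiv:1802.00608.

\bibitem[Gen]{Gen} A.~Geng, \emph{When are radicals of Lie groups
lattice-hereditary?}, New York J. Math. \textbf{21} (2015); arXiv:1501.04216.

\bibitem[HV]{HV} P.~de la Harpe and A.~Valette, \emph{La propri\'et\'e (T) de
Kazhdan pour les groupes localement compacts}, Ast\'erisque \textbf{175} (1989).

\bibitem[HK]{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for
groups which act properly and isometrically on Hilbert space}, Invent. Math.
\textbf{144} (2001).

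\bibitem[IY]{IY} H.~Inoue and K.~Yano, \emph{The Gromov invariant of negatively
curved manifolds}, Topology \textbf{21} (1982).

\bibitem[Jol]{Jol} P.~Jolissaint, \emph{Rapidly decreasing functions in reduced
$C^*$-algebras of groups}, Trans. Amer. Math. Soc. \textbf{317} (1990).

\bibitem[Mar]{Mar} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie
groups}, Springer, 1991.

\bibitem[NR]{NR} W.~D. Neumann and L.~Reeves, \emph{Central extensions of word
hyperbolic groups}, Ann. of Math. \textbf{145} (1997); arXiv:math/9507201.

\bibitem[Osi]{Osi} D.~V. Osin, \emph{Peripheral fillings of relatively
hyperbolic groups}, Invent. Math. \textbf{167} (2007).

\bibitem[Oyo]{Oyo} H.~Oyono-Oyono, \emph{Baum--Connes conjecture and
extensions}, J. Reine Angew. Math. \textbf{532} (2001).

\bibitem[Rag]{Rag} M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups},
Springer, 1972.

\bibitem[Reb]{Reb} D.~Y. Rebbechi, \emph{Algorithmic properties of relatively
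hyperbolic groups}, Ph.D. thesis, Rutgers University, Newark, 2001;
arXiv:math/0302245.

\bibitem[Tuk]{Tuk} P.~Tukia, \emph{Convergence groups and Gromov's metric
hyperbolic spaces}, New Zealand J. Math. \textbf{23} (1994).

\end{thebibliography}
\end{document}
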